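\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathcal P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\gl}{\operatorname{gl.dim}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Cok}{\operatorname{Cok}\nolimits}

\begin{document}
\title[The structure theorem for 2-representation-finite algebras]{An elementary proof of the structure theorem for 2-representation-finite algebras}
\author{Claude}
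\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend and Iyama proved that the basic 2-representation-finite algebras are precisely the truncated Jacobian algebras of selfinjective quivers with potential.
We give a self-contained proof which uses only finite dimensional modules.
The degree one part of the Jacobian algebra computes $\Ext^2$ over the truncation, and both directions of the theorem follow quickly from this formula.
No derived category, cluster category, DG algebra or Auslander-Reiten theory is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An algebra of global dimension at most two which has a cluster tilting module is called \emph{2-representation-finite}.
In higher Auslander-Reiten theory \cite{I1,I2} these algebras take the place of the path algebras of Dynkin quivers.
They can be described by quivers with potential (QPs) in the sense of \cite{DWZ}.
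Namely, the structure theorem of Herschend and Iyama \cite[Thm.~3.11]{HI} says that truncating the Jacobian algebra of a selfinjective QP at any cut gives a 2-representation-finite algebra, and that all basic 2-representation-finite algebras are obtained like this.
It has been applied to Postnikov diagrams in \cite{P}, and cuts of species with potential are studied in \cite{S}.
Our aim is an elementary proof of this theorem (Theorem \ref{main}).

The argument in \cite{HI} has three ingredients.
The first is the identification of 3-preprojective algebras with Jacobian algebras \cite{K}.
The second is an exact sequence for each simple module over a selfinjective Jacobian algebra, which bounds the global dimension of the truncation.
The third, which carries most of the weight, is the theorem of Iyama and Oppermann that an algebra of global dimension at most two is 2-representation-finite if and only if its 3-preprojective algebra is finite dimensional and selfinjective \cite[Cor.~3.8]{IO}.
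Its proof in turn uses a cluster tilting subcategory of the derived category \cite{I2} and Serre duality in the generalized cluster category \cite{Am}.

We assume none of these results.
Let $\Lambda$ be a Jacobian algebra graded by a cut, with parts $A$ and $E$ in degrees $0$ and $1$, and suppose that $A$ is finite dimensional.
In Section \ref{truncated} we read off from the potential that, if $E\otimes_ADA=0$, then $\gl A\le2$ and
\[\Ext^2_A(X,Y)\simeq DX\otimes_AE\otimes_AY.\]
In Section \ref{structure} we prove the theorem.
If $\Lambda$ is selfinjective, then the isomorphism $\Lambda\simeq D\Lambda$ gives $E\otimes_ADA=0$ at once, and a short induction shows that $\Lambda$ is a cluster tilting $A$-module.
Conversely, if $A$ is 2-representation-finite, then we compute the socle of $\Lambda$ and find each simple module exactly once.

Several steps have predecessors.
The closest is Iyama's criterion that an algebra $A$ of global dimension at most two is 2-representation-finite if and only if $A$ lies in the $\tau_2$-closure of $DA$ \cite[Prop.~1.7]{I2}.
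Our Lemmas \ref{swap} and \ref{split} are forms of known properties of the 2-Auslander-Reiten translations \cite{I1,I2}, our induction is a variant of that criterion, and the count of orbits in the converse direction follows \cite[Prop.~1.3]{I2}.
The complex in Section \ref{complex section} comes from the standard bimodule resolution \cite{BK}.
Dualizing that resolution to describe $E$ is the method of \cite[Sect.~2.3, Prop.~3.1]{GI}.
For hereditary algebras, the preprojective algebra is described as a tensor algebra in \cite{CB,R}, and a direct proof of its selfinjectivity in Dynkin type is given in \cite{G}.
What we add is the test $E\otimes_ADA=0$, which replaces the second ingredient, the socle computation, which replaces the cluster category, and a derivation of all remaining steps from the one formula above.

\medskip\noindent
{\bf Conventions }
The base field $K$ is algebraically closed, $D:=\Hom_K(-,K)$, and $\otimes$ without a subscript is taken over $K$.
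Modules over finite dimensional algebras are finite dimensional left modules unless stated otherwise.
Quivers are finite and may have loops and 2-cycles.
An arrow $a$ runs from $s(a)$ to $t(a)$, and paths are composed from left to right, so $a=e_{s(a)}ae_{t(a)}$.
We use only textbook facts on finite dimensional algebras \cite{ARS}.

\section{Preliminaries}

\subsection{Quivers with potential and cuts}
Let $\widehat{KQ}$ be the complete path algebra of a quiver $Q$, with the topology given by the powers of its radical.
A \emph{potential} $W$ is a possibly infinite linear combination of cycles of length at least two, taken up to rotation.
For an arrow $a$, the cyclic derivative $\partial_a$ is the continuous linear map sending a cycle $p$ to $\sum_{p=uav}vu$.
The \emph{Jacobian algebra} of the QP $(Q,W)$ is
\[\P(Q,W):=\widehat{KQ}\big/\overline{\langle\partial_aW\mid a\in Q_1\rangle},\]
and $(Q,W)$ is \emph{selfinjective} if this algebra is finite dimensional and selfinjective.

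Given $C\subset Q_1$, assign degree $1$ to the arrows in $C$ and degree $0$ to the others.
We call $C$ a \emph{cut} if $W$ is homogeneous of degree $1$.
Let $Q_C$ be the quiver obtained by deleting the arrows in $C$, let $H:=\widehat{KQ_C}$, and let $J$ be the radical of $H$.
If $C$ is a cut, we can write
\[W=\sum_{c\in C}cr_c,\qquad r_c=\sum_p\lambda_{c,p}\,p\ \in\ e_{t(c)}Je_{s(c)},\]
where $p$ runs over paths in $Q_C$ and $\lambda_{c,p}\in K$. Then
\begin{equation}\label{derivatives}
\partial_cW=r_c\quad(c\in C),\qquad
\partial_aW=\sum_{c\in C}\ \sum_{p=uav}\lambda_{c,p}\,vcu\quad(a\notin C).
\end{equation}
The last sum is over all paths $p$ and all their factorizations $uav$.
The \emph{truncated Jacobian algebra} is
\[\P(Q,W)_C:=H/I,\qquad I:=\overline{\langle r_c\mid c\in C\rangle}\subset J.\]

\begin{definition}\cite[Def.~3.2]{HI}
The cut $C$ is \emph{algebraic} if $H/I$ is finite dimensional, $\gl H/I\le2$, and the relations $r_c$ are minimal, meaning that their classes form a basis of $I/(JI+IJ)$.
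\end{definition}

\subsection{2-representation-finite algebras}
Let $A$ be a finite dimensional algebra.
For an $A$-module $M$, we write $\add M$ for the class of direct summands of finite direct sums of copies of $M$.

\begin{definition}
The module $M$ is \emph{cluster tilting} if
\[\add M=\{X\mid\Ext^1_A(X,M)=0\}=\{X\mid\Ext^1_A(M,X)=0\}.\]
The algebra $A$ is \emph{2-representation-finite} if such a module exists and $\gl A\le2$.
\end{definition}

\section{Truncated Jacobian algebras and second extensions}\label{truncated}

In this section $(Q,W)$ is a QP with a cut $C$, and we put $\Lambda:=\P(Q,W)$ and $A:=\P(Q,W)_C$.
We assume that $A$ is finite dimensional, and fix $m$ with $J^m\subset I$.
Since long paths vanish in $A$, the sums appearing below are finite.

\subsection{The Jacobian algebra as a tensor algebra}
Write $AcA$ for the bimodule $Ae_{s(c)}\otimes e_{t(c)}A$ with generator $c$.
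By \eqref{derivatives} we can define the $A$-bimodule
\[E:=\Bigl(\bigoplus_{c\in C}AcA\Bigr)\Big/\sum_{a\notin C}A(\partial_aW)A.\]
It gives an adjoint pair of functors on $A$-modules,
\[F:=E\otimes_A-\quad\mbox{and}\quad G:=\Hom_A(E,-).\]

\begin{lemma}\label{tensor}
There is an isomorphism of algebras $\Lambda\simeq\prod_{n\ge0}E^{\otimes_An}$.
\end{lemma}

\begin{proof}
The paths of length $m$ in $Q_C$ vanish in $\Lambda$.
Once we factor out the closed ideal of $\widehat{KQ}$ that they generate, only finitely many paths of each degree survive.
The quotient is therefore the product of its finite dimensional homogeneous components, and the closure of a homogeneous ideal is just the product of its components.
So $\Lambda=\prod_n\Lambda_n$, where $\bigoplus_n\Lambda_n$ is obtained by imposing the relations \eqref{derivatives} in the ordinary sense.
The relations of degree $0$ give $\Lambda_0=A$.
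Thus $\bigoplus_n\Lambda_n$ is generated over $A$ by the elements $c=e_{s(c)}ce_{t(c)}$, subject to the relations $\partial_aW$ with $a\notin C$.
These are linear in the generators, so $\bigoplus_n\Lambda_n$ is the tensor algebra of $E$.
\end{proof}

\subsection{A criterion for algebraic cuts}\label{complex section}
For an $A$-module $X$ consider the sequence
\begin{equation}\label{complex}
\bigoplus_{c\in C}Ae_{t(c)}\otimes e_{s(c)}X\xrightarrow{d_2}
\bigoplus_{a\notin C}Ae_{s(a)}\otimes e_{t(a)}X\xrightarrow{d_1}
\bigoplus_{i\in Q_0}Ae_i\otimes e_iX\xrightarrow{d_0}X\to0.
\end{equation}
Here $d_0$ is multiplication.
Writing $z[b]x$ for $z\otimes x$ in the summand indexed by an arrow $b$, the other two $A$-linear maps are
\[d_1([a]x)=a\otimes x-e_{s(a)}\otimes ax,\qquad
d_2([c]x)=\sum_{p=uav}\lambda_{c,p}\,u[a]vx.\]
Clearly $d_0d_1=0$, and $d_1d_2([c]x)$ telescopes to $r_c\otimes x-e_{t(c)}\otimes r_cx=0$.

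\begin{proposition}\label{criterion}
The cut $C$ is algebraic if and only if $E\otimes_ADA=0$.
In this case there is an isomorphism, functorial in the $A$-modules $X$ and $Y$,
\begin{equation}\label{formula}
\Ext^2_A(X,Y)\simeq DX\otimes_AE\otimes_AY.
\end{equation}
\end{proposition}

\begin{proof}
(i) We show that \eqref{complex} is always exact, and that $d_2$ is injective for all $X$ if and only if $C$ is algebraic.

Every term of \eqref{complex} is an exact functor of $X$.
By the long exact homology sequence and induction on the length of $X$, both questions reduce to $X=H/J$.
Since $J=\bigoplus_{a\notin C}Ha$, the complex then becomes
\[\bigoplus_{c\in C}Ae_{t(c)}\xrightarrow{[c]\mapsto r_c}J/IJ\to H/I\to H/J\to0.\]
The kernel of the middle map is $I/IJ$.
It is generated as a left module by the $r_c$, because $I\subset\sum_cHr_cH+J^{m+1}\subset\sum_cHr_c+IJ$.
This proves exactness.
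Moreover the surjection $\bigoplus_cAe_{t(c)}\to I/IJ$ is bijective if and only if its target is projective and it is a projective cover.
The first condition says $\gl A\le2$, as $I/IJ$ is a second syzygy of $H/J$.
The second says that the $r_c$ give a basis of the top $I/(JI+IJ)$.

(ii) We show that, functorially in $X$ and $Y$,
\begin{equation}\label{cokernel}
\Cok\Hom_A(d_2,Y)\simeq DX\otimes_AE\otimes_AY.
\end{equation}

We have $\Hom_A(Ae_i\otimes e_jX,Y)=(DX)e_j\otimes e_iY$.
So $\Hom_A(d_2,Y)$ is a map
\[\bigoplus_{a\notin C}(DX)e_{t(a)}\otimes e_{s(a)}Y\longrightarrow
\bigoplus_{c\in C}(DX)e_{s(c)}\otimes e_{t(c)}Y=\bigoplus_{c\in C}DX\otimes_AAcA\otimes_AY.\]
It sends $\varphi\otimes y$ in the summand $a$ to the element with $c$-component $\sum_{p=uav}\lambda_{c,p}\,\varphi v\otimes uy$.
By \eqref{derivatives} this element is $\varphi\otimes\partial_aW\otimes y$, and \eqref{cokernel} follows.

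(iii) Take $Y=DA$ in \eqref{cokernel}.
As $\Hom_A(-,DA)\simeq D$, we get
\[D\Ker d_2\simeq DX\otimes_AE\otimes_ADA.\]
This vanishes for all $X$ if and only if $E\otimes_ADA=0$, so (i) gives the first assertion.
When $C$ is algebraic, \eqref{complex} is a projective resolution of $X$ of length at most two, and \eqref{cokernel} is \eqref{formula}.
\end{proof}

\subsection{Two consequences}
Suppose now that $C$ is algebraic. Dualizing \eqref{formula} gives
\begin{equation}\label{duality}
D\Ext^2_A(X,Y)\simeq\Hom_A(FY,X)\simeq\Hom_A(Y,GX).
\end{equation}
Putting $X=DA$ in \eqref{formula} and $Y=A$ in \eqref{duality}, we obtain
\begin{equation}\label{translations}
F\simeq\Ext^2_A(DA,-)\quad\mbox{and}\quad G\simeq D\Ext^2_A(-,A).
\end{equation}
In particular $F$ kills injective modules and $G$ kills projective modules.

\begin{lemma}\label{swap}
If $\Ext^1_A(X,Y)=0$, then $\Ext^1_A(FY,X)=0$ and $\Ext^1_A(Y,GX)=0$.
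\end{lemma}

\begin{proof}
For an exact sequence $0\to X\to Z\to FY\to0$, the hypothesis makes $\Ext^2_A(FY,Y)\to\Ext^2_A(Z,Y)$ injective.
By \eqref{duality} the map $\Hom_A(FY,Z)\to\Hom_A(FY,FY)$ is surjective, so the sequence splits.

For an exact sequence $0\to GX\to Z\to Y\to0$, the hypothesis makes $\Ext^2_A(X,GX)\to\Ext^2_A(X,Z)$ injective.
By \eqref{duality} the map $\Hom_A(Z,GX)\to\Hom_A(GX,GX)$ is surjective, so this sequence splits too.
\end{proof}

\begin{lemma}\label{split}
If $\Ext^1_A(DA,X)=0$, then $X\simeq U\oplus GFX$ with $U$ injective.
\end{lemma}

\begin{proof}
Apply $\Hom_A(DA,-)$ to an injective resolution $0\to X\to U^0\to U^1\to U^2\to0$.
By the hypothesis and \eqref{translations}, we get an exact sequence
\[P^0\to P^1\to P^2\to FX\to0\]
with each $P^k$ projective.
The image $L$ of the first map is a second syzygy of $FX$, hence projective, and so $P^0\to L$ splits.

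The Nakayama functor $\nu=D\Hom_A(-,A)$ takes $P^0\to P^1$ back to $U^0\to U^1$.
This map therefore factors as a split epimorphism $U^0\to\nu L$ followed by $\nu L\to\nu P^1$, and its kernel $X$ is the direct sum of their kernels.
The first kernel is a summand of $U^0$.
The second is $D\Ext^2_A(FX,A)\simeq GFX$, because $0\to L\to P^1\to P^2$ is a projective resolution of $FX$.
\end{proof}

\section{The structure theorem}\label{structure}

\begin{theorem}[Herschend-Iyama]\label{main}
\begin{itemize}
\item[(a)] If $C$ is a cut of a selfinjective QP $(Q,W)$, then $\P(Q,W)_C$ is 2-representation-finite.
\item[(b)] Each basic 2-representation-finite algebra is isomorphic to $\P(Q,W)_C$ for some selfinjective QP $(Q,W)$ and some cut $C$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
We use the notation of Section \ref{truncated}, which applies since $A$ is a factor algebra of $\Lambda$.
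By Lemma \ref{tensor} we have $\Lambda=\bigoplus_nE^{\otimes_An}$ with only finitely many non-zero terms, so $F$ is nilpotent.
As $D(E^{\otimes_An})\simeq G^n(DA)$, there are isomorphisms of $A$-modules
\[\Lambda\simeq A\oplus F\Lambda\quad\mbox{and}\quad D\Lambda\simeq DA\oplus G(D\Lambda).\]
Since $\Lambda$ is basic and selfinjective, $\Lambda\simeq D\Lambda$ as $\Lambda$-modules. Hence
\begin{equation}\label{two decompositions}
\Lambda\simeq A\oplus F\Lambda\simeq DA\oplus G\Lambda.
\end{equation}

(i) We show that $C$ is algebraic, so that $\gl A\le2$.

The multiplication $E\otimes_A\Lambda\to\Lambda$ of the tensor algebra is injective, and hence so is $E\otimes_AD\Lambda\to D\Lambda$.
The summand $DA$ of $D\Lambda$ consists of the forms vanishing in positive degrees, so it is annihilated by $E$.
Thus $E\otimes_ADA=0$, and Proposition \ref{criterion} applies.

(ii) We show that $\Lambda$ is a cluster tilting $A$-module.

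Put $\X:=\{X\mid\Ext^1_A(X,\Lambda)=0\}$ and $\Y:=\{X\mid\Ext^1_A(\Lambda,X)=0\}$.
Lemma \ref{swap} gives
\begin{align*}
X\in\X&\ \Longrightarrow\ \Ext^1_A(F\Lambda,X)=0,\\
X\in\Y&\ \Longrightarrow\ \Ext^1_A(X,G\Lambda)=0\ \mbox{ and }\ FX\in\X.
\end{align*}
Together with \eqref{two decompositions}, this shows that $\X=\Y$ and that this class is closed under $F$.
It contains $A$, hence $\Lambda=\bigoplus_nF^nA$, and hence $\add\Lambda$.

Conversely, let $X\in\Y$.
We prove $X\in\add\Lambda$ by induction on the least $n$ with $F^nX=0$, the case $n=0$ being trivial.
Since $DA\in\add\Lambda$, Lemma \ref{split} gives $X\simeq U\oplus GFX$ with $U$ injective.
By induction $FX\in\add\Lambda$.
So $X\in\add(DA\oplus G\Lambda)=\add\Lambda$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $A$ be basic with $\gl A\le2$ and a cluster tilting module $M$.

(i) We construct the QP, in the same way as \cite{K,HI}.

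Write $A=H/I$, where $H$ is a complete path algebra with radical $J$ and $J^m\subset I\subset J^2$.
Choose elements $r_1,\ldots,r_l$, each lying in some $e_iIe_j$, whose classes form a basis of $I/(JI+IJ)$.
Iterating the equality $I=\langle r_1,\ldots,r_l\rangle+JI+IJ$ shows that $I=\overline{\langle r_1,\ldots,r_l\rangle}$.
For each $r_k\in e_iIe_j$ add a new arrow $c_k:j\to i$, call the resulting quiver $Q$, and put $W:=\sum_kc_kr_k$.
Then $C:=\{c_1,\ldots,c_l\}$ is an algebraic cut with $\P(Q,W)_C=A$, so Section \ref{truncated} applies.
We must prove that $\Lambda=\P(Q,W)$ is finite dimensional and selfinjective.

(ii) Let $X\in\add M$ be indecomposable and not injective.
We show that the unit
\[\eta_X:X\to GFX,\qquad x\mapsto(\varepsilon\mapsto\varepsilon\otimes x),\]
is bijective, and that $FX$ is an indecomposable non-projective module in $\add M$.

Since $\Ext^1_A(M,X)=0$, Lemma \ref{swap} gives $\Ext^1_A(FX,M)=0$, that is, $FX\in\add M$.
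Since $DA\in\add M$, Lemma \ref{split} gives $X\simeq GFX$.
The unit of an adjunction is a split monomorphism on every object of the form $GY$.
Hence $\eta_X$ is injective, and it is bijective for dimension reasons.
It follows that $F:\End_A(X)\to\End_A(FX)$ is bijective, so $FX$ is indecomposable.
It is not projective because $GFX\neq0$.

(iii) We show that $\Lambda$ is finite dimensional.

Let $P_i:=Ae_i\in\add M$, and let $\ell_i$ be the least $n\ge0$ such that $F^nP_i$ is injective, or $\infty$ if there is none.
By (ii), the modules $F^nP_i$ with $i\in Q_0$ and $0\le n\le\ell_i$ are indecomposable and belong to $\add M$.
They are pairwise non-isomorphic.
Indeed, if $F^nP_i\simeq F^{n'}P_j$ with $n\le n'$, then applying $G^n$ gives $P_i\simeq F^{n'-n}P_j$.
The right side is projective only if $n'=n$, and then $i=j$.

As $\add M$ contains only finitely many indecomposables, each $\ell_i$ is finite.
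The modules $F^{\ell_i}P_i$ are then $|Q_0|$ different indecomposable injectives, so their direct sum is $DA$.
Since $F(DA)=0$, Lemma \ref{tensor} yields
\[\Lambda=\bigoplus_{i\in Q_0}\ \bigoplus_{n=0}^{\ell_i}F^nP_i.\]

(iv) We show that $\Lambda$ is selfinjective.

An element $\varepsilon\in E$ acts on the summand $F^nP_i$ by $x\mapsto\varepsilon\otimes x\in F^{n+1}P_i$.
For $n<\ell_i$ the unit of $F^nP_i$ is injective, which says that no non-zero element of this summand is annihilated by $E$.
Therefore
\[\{x\in\Lambda\mid Ex=0\}=\bigoplus_{i\in Q_0}F^{\ell_i}P_i\simeq DA.\]
The radical of $\Lambda$ is generated by $E$ and the radical of $A$.
So the socle of $\Lambda$ is isomorphic to the socle of $DA$, which contains each simple module exactly once.
The injective hull of $\Lambda$ is thus $D\Lambda$.
Both have the same dimension, so $\Lambda\simeq D\Lambda$.
\end{proof}

\section{Concluding remarks}
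The proof recovers the results on which the original argument was built.
Step (i) in the proof of (a) shows that all cuts of a selfinjective QP are algebraic \cite[Prop.~3.10]{HI}.
For an algebraic cut, \eqref{formula} gives an isomorphism of bimodules $E\simeq\Ext^2_A(DA,A)$, so Lemma \ref{tensor} identifies $\P(Q,W)$ with the complete 3-preprojective algebra of $A$, as in \cite{K}.
With this identification, the proofs of (a) and (b) give the two directions of the criterion of Iyama and Oppermann for basic $K$-algebras of global dimension at most two.

We used that $K$ is algebraically closed only to present $A$ by a quiver with relations.
Hence (a) holds over every field, and so does (b) for algebras with such a presentation.
The further results of \cite{HI}, on mutation and on derived equivalence, are not treated here.

\end{document}
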